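\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{An elementary proof of the spectral gap formula\\
for a metastable mass-conserving diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider $N$ weakly coupled bistable diffusions on a ring, constrained to
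have zero sum. Berglund and Dutercq obtained an Eyring--Kramers formula for the
spectral gap of this system, with a prefactor of order $N^{-2}$. We give a short,
self-contained proof. An identity for the energy of stationary points and an
explicit way of moving mass between sites provide all that is needed about the
potential. The ordinary Poincar\'e inequality then reduces the problem to the
simple random walk on a cycle. The proof uses no metastable hierarchy, no
representation theory and no general theorem on small eigenvalues. It also
covers system sizes divisible by $3$, reduces the relative error to
$\cO(\eps)$, and corrects one coefficient in the expansion of the barrier height.
\end{abstract}

{\small 2020 {\it Mathematics Subject Classification.\/} 60J60, 60K35 (primary),
35P15, 82C24 (secondary).}\\
{\small{\it Keywords and phrases.\/} Metastability, Eyring--Kramers law, spectral
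gap, conservation law, Allen--Cahn equation, Poincar\'e inequality.}

\section{Introduction}

A cold mixture of two phases in fixed proportions approaches equilibrium very
slowly. Its domains first merge until as few interfaces as possible remain.
These interfaces must then wander through the sample until their initial
position is forgotten. On a lattice, each displacement requires a thermally
activated jump, so the relaxation time combines an Arrhenius factor with a
diffusive one.

For a reversible diffusion with weak noise, the relaxation rate is the spectral
gap of the generator. Its exponential order is given by a minimax over
paths~\cite{HKS}. For generic potentials, the prefactor was obtained by potential
theory in~\cite{BEGK,BGK}, and later by a decomposition of the variance
in~\cite{MS}. Symmetric potentials are harder, because many wells and saddles
have equal heights. Symmetric jump processes were treated by representation
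theory in~\cite{BDsym}, and general Morse potentials by semiclassical analysis
in~\cite{Michel}. For capacities of networks of saddles, see~\cite{AJV,AJ}.

The model studied here was introduced by Berglund and Dutercq~\cite{BD}. It adds
a conservation law to the ring of coupled diffusions of~\cite{BFG}, and is a
lattice version of the nonlocal Allen--Cahn equation of~\cite{RS}. Their analysis
culminates in a sharp formula for the spectral gap~\cite[Section~5.2]{BD}. To
reach it, they compute the index of every stationary point, determine the whole
transition graph, and establish two hierarchies of local minima. They then
decompose a jump process along the irreducible representations of the symmetry
group, and refer to separate work of Dutercq to return to the diffusion. The
general theory of~\cite{Michel} offers another route for the last two steps, but
it is itself long and takes the landscape as an input.

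The purpose of this work is to prove that formula, Theorem~\ref{thm:gap} below,
directly. The simplification comes from three observations.
\begin{itemize}
\item Only stationary points below the critical barrier need to be identified.
A single identity,~\eqref{eq:identity}, finds them.
\item In the uncoupled system, a ground state can be reached from any point by
climbing at most $1/4$, which is less than the critical barrier. This disposes
of all the higher wells at once.
\item The Poincar\'e inequality on fixed domains already compares the Dirichlet
form sharply with that of a graph with $3N$ vertices. This graph is equivalent
to a cycle.
\end{itemize}
The relevant saddles, their Hessians, their connections and the graph itself all
appear in~\cite{BD}. We derive them again and use no result of that paper.
Several tools are borrowed. The estimates near a saddle follow the capacity
bounds of~\cite{BEGK}, the use of paths goes back to~\cite{HKS}, and the
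comparison with local averages is in the spirit of~\cite{MS}. Preservation of
order is a familiar property of the uncoupled gradient flow; see~\cite{PP} for
this flow and~\cite{PT} for its equilibria.

Section~\ref{sec:model} introduces the diffusion. Section~\ref{sec:landscape}
describes the low part of its potential, and Section~\ref{sec:dynamics} states
the theorem. Section~\ref{sec:conclusion} comments on its scope. The proofs are
in the two appendices.

\medskip\noindent
\textbf{Notations:} We write $|x|$ for the Euclidean norm of a vector, $|I|$ for
the number of elements of a set, and $\triangle$ for the symmetric difference.
An \emph{arc} is a set of consecutive sites of $\Lambda=\Z/N\Z$. An
\emph{interface} of $x\in\R^\Lambda$ is a bond $\{k,k+1\}$ with
$x_k\ne x_{k+1}$. For $I\subset\Lambda$, we let $p(I)$ be the number of
interfaces of its indicator function.

\section{The model}
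\label{sec:model}

Fix an even integer $N=2M\ge8$. On the hyperplane
$S=\{x\in\R^\Lambda:\sum_kx_k=0\}$, of dimension $d=N-1$, consider the potential
$V_\gamma=V_0+\gamma Q$, where $\gamma\ge0$ and
\[
 V_0(x)=\sum_kU(x_k),\qquad U(\xi)=\frac14(\xi^2-1)^2,\qquad
 Q(x)=\frac14\sum_k(x_{k+1}-x_k)^2 .
\]
This is the potential of~\cite{BD} plus the constant $N/4$. Gradients, Hessians
and integrals always refer to the Euclidean structure of $S$. We have
\begin{equation}\label{eq:confining}
 x\cdot\nabla V_\gamma(x)=\sum_kx_k^4-|x|^2+2\gamma Q(x)\ge\frac{|x|^4}N-|x|^2,
\end{equation}
so all stationary points lie in the ball $|x|^2\le N$.

Given a Brownian motion $W_t$ on $S$, the diffusion and its generator are
\[
 \mathrm dx_t=-\nabla V_\gamma(x_t)\dd t+\sqrt{2\eps}\dd W_t,\qquad
 \cL=\eps\Delta-\nabla V_\gamma\cdot\nabla .
\]
The generator is self-adjoint with respect to
$\mu(\mathrm dx)=\e^{-(V_\gamma(x)-\min V_\gamma)/\eps}\dd x$. Its spectrum is
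discrete, because $-\cL$ is conjugate to a Schr\"odinger operator whose potential
$|\nabla V_\gamma|^2/(4\eps)-\Delta V_\gamma/2$ tends to infinity. The
\emph{spectral gap}, that is, the smallest nonzero eigenvalue of $-\cL$, is
\begin{equation}\label{eq:rayleigh}
 \lambda_2=\eps\inf_f\frac{\cE(f)}{\Var(f)},\qquad
 \cE(f)=\int|\nabla f|^2\dd\mu,\qquad
 \Var(f)=\min_{t\in\R}\int(f-t)^2\dd\mu .
\end{equation}
The infimum is over nonzero compactly supported functions, which may be taken
either smooth or Lipschitz.

\section{Potential landscape}
\label{sec:landscape}

A \emph{$1$-saddle} is a nondegenerate stationary point whose Hessian has exactly
one negative eigenvalue, denoted $\lambda_-$. It \emph{connects} two local minima
if these are the limits of the two branches of its unstable manifold for the
flow $\dot x=-\nabla V_\gamma(x)$. The results of this section are proved in
Appendix~\ref{app:landscape}.

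\subsection{Zero coupling}

Set
\[
 D=M^2-3M+3,\qquad (a,b,c)=\frac{(M-1,\,2-M,\,-1)}{\sqrt D},\qquad
 H_0=\frac{M(M-1)}{4D}=\frac14+\frac{N-3}{4D}.
\]
Since $D-(N-3)=(M-2)(M-3)>0$, we have $\frac14<H_0<\frac12$. Moreover $a+b+c=0$
and $a^2+b^2+c^2=2$, so $b<c<a$ are the solutions of $U'(\xi)=abc$.

Let $I\subset\Lambda$ with $|I|=M$. For $i\in I$, let $z^{I,i}$ be the point equal
to $a$ on $I\setminus\{i\}$, to $c$ at $i$, and to $b$ outside $I$. For
$i\notin I$, put $z^{I,i}=-z^{\Lambda\setminus I,i}$. These points lie in $S$ and
are stationary for $V_0$. They form a set $Z$, called $C_1$ in~\cite{BD}.

\begin{lemma}[Low-lying stationary points]\label{lem:points}
A stationary point of $V_0$ with $V_0\le H_0$ either belongs to $Z$, or is a
nondegenerate local minimum whose coordinates take two values, both of modulus
greater than $1/\sqrt3$. The points of $Z$ are $1$-saddles of height $H_0$, with
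Hessian eigenvalues
\begin{equation}\label{eq:eigenvalues}
 u_a=\frac{M(2M-3)}D,\qquad u_b=\frac{(M-3)(2M-3)}D,\qquad 2,\qquad-\frac{u_b}2,
\end{equation}
counted $M-2$, $M-1$, $1$ and $1$ times respectively.
\end{lemma}

For $\emptyset\ne I\subsetneq\Lambda$, the points of $S$ equal to a positive
constant on $I$ and to a negative constant elsewhere form a ray.
By~\eqref{eq:confining}, this ray contains at most one stationary point of $V_0$,
which we call $x^I$. If $|I|=M$, then $x^I$ has coordinates $\pm1$, and these
points are exactly the zeros of $V_0$.

\begin{lemma}[Connection rule]\label{lem:connect}
The saddle $z^{I,i}$ connects $x^I$ and $x^{I\triangle\{i\}}$.
\end{lemma}

If $I$ is viewed as a set of $M$ particles, crossing one saddle removes or adds
a particle, and crossing a second one restores their number. This is the
Kawasaki-type exchange found in~\cite{BD}. The next lemma is all we need to know
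about the rest of the landscape.

\begin{lemma}[Descent to a ground state]\label{lem:descent}
Every $x\in S$ can be joined to some $x^I$ with $|I|=M$ by a path in $S$ along
which each coordinate is monotone and $V_0\le V_0(x)+\frac14$.
\end{lemma}

\subsection{Weak coupling}

By the implicit function theorem, a nondegenerate stationary point $q$ of $V_0$
continues, for small $\gamma$, to a stationary point $q(\gamma)$ of $V_\gamma$
with the same index. For $j\in\Lambda$, let $x^\star_j$, $y^-_j$ and $y^+_j$ be
the points $x^I(\gamma)$ associated with the arcs
\[
 \{j+1,\dots,j+M\},\qquad\{j+2,\dots,j+M\},\qquad\{j+1,\dots,j+M+1\}.
\]
Let $Z^\star$ consist of the continuations of the points of $Z$ with exactly
three interfaces. Such a point is determined by a sign, the site $i$ and an
orientation of the ring, so $|Z^\star|=4N$. Rotations and reflections of the ring
and the map $x\mapsto-x$ preserve $V_\gamma$, and together they act transitively
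on $Z^\star$ and on the $x^\star_j$. Hence
\[
 H=V_\gamma(z^\star)-V_\gamma(x^\star)
\]
is the same for all $z^\star\in Z^\star$ and $x^\star\in\{x^\star_j\}$.

\begin{prop}[Landscape for small positive $\gamma$]\label{prop:landscape}
There is $\gamma_0=\gamma_0(N)>0$ such that the following holds for
$0<\gamma<\gamma_0$.
\begin{enumerate}
\item[(i)] The global minima of $V_\gamma$ are the $x^\star_j$, and
$H=H_0-\frac\gamma2+\cO(\gamma^2)$.
\item[(ii)] Apart from the $1$-saddles in $Z^\star$, all stationary points with
$V_\gamma\le V_\gamma(z^\star)$ are nondegenerate local minima. Each of the $4N$
pairs $\{x^\star_j,y^\pm_j\}$, $\{y^\pm_j,x^\star_{j+1}\}$ is connected by exactly
one saddle in $Z^\star$.
\item[(iii)] Every stationary point $x$ of $V_\gamma$ can be joined to some
$x^\star_j$ by a path on which $V_\gamma<V_\gamma(x)+H$.
\end{enumerate}
\end{prop}

\section{Relaxation to equilibrium}
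\label{sec:dynamics}

\subsection{Motion of the interfaces}

Let $\cG$ be the graph with vertices $x^\star_j,y^\pm_j$ and with the $4N$ edges
listed in Proposition~\ref{prop:landscape}(ii). It describes a single cluster
moving by one site, with either its front or its rear interface going first. For
a function $F$ on the vertices, set
\[
 \cD(F)=\sum_{\text{edges }\{v,v'\}}\bigl(F(v)-F(v')\bigr)^2,\qquad
 F_j=F(x^\star_j),\qquad g=4\sin^2\Bigl(\frac\pi N\Bigr).
\]
Each of the two routes from $x^\star_j$ to $x^\star_{j+1}$ contributes at least
$\frac12(F_{j+1}-F_j)^2$. The Laplacian of the $N$-cycle has eigenvalues
$4\sin^2(\pi k/N)$, $k=0,\dots,N-1$. Therefore
\begin{equation}\label{eq:cycle}
 \cD(F)\ge\sum_j(F_{j+1}-F_j)^2\ge g\sum_jF_j^2
 \qquad\text{whenever }\sum_jF_j=0 .
\end{equation}
Both inequalities are equalities for $F_j=\cos(2\pi j/N)$ and
$F(y^\pm_j)=\frac12(F_j+F_{j+1})$.

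\subsection{Spectral gap}

\begin{theorem}[Eyring--Kramers formula for the gap]\label{thm:gap}
Let $N=2M\ge8$ and $0<\gamma<\gamma_0(N)$. As $\eps\to0$,
\begin{equation}\label{eq:gap}
 \lambda_2=4\sin^2\Bigl(\frac\pi N\Bigr)\frac{|\lambda_-(z^\star)|}{2\pi}
 \sqrt{\frac{\det\nabla^2V_\gamma(x^\star)}{|\det\nabla^2V_\gamma(z^\star)|}}\;
 \e^{-[V_\gamma(z^\star)-V_\gamma(x^\star)]/\eps}\,[1+\cO(\eps)].
\end{equation}
The barrier height satisfies
\begin{equation}\label{eq:height}
\begin{split}
 V_\gamma(z^\star)-V_\gamma(x^\star)
 &=\frac{M(M-1)}{4(M^2-3M+3)}-\frac\gamma2+\cO(\gamma^2)\\
 &=\frac14-\frac\gamma2+\cO(N^{-1})+\cO(\gamma^2),
\end{split}
\end{equation}
and the prefactor satisfies
\begin{equation}\label{eq:prefactor}
\begin{split}
 |\lambda_-(z^\star)|
 \sqrt{\frac{\det\nabla^2V_\gamma(x^\star)}{|\det\nabla^2V_\gamma(z^\star)|}}
 &=\sqrt2\Biggl[\frac{M^2-3M+3}{(M-\frac32)\sqrt{M(M-3)}}\Biggr]^{M-2}+\cO(\gamma)\\
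 &=\sqrt2+\cO(N^{-1})+\cO(\gamma).
\end{split}
\end{equation}
\end{theorem}

The proof occupies Appendix~\ref{app:gap}. The regime is that of~\cite{BD}: one
fixes $N$, takes $\gamma$ small enough for first-order terms to decide
comparisons of energy, and lets $\eps\to0$. The statement in~\cite{BD} assumes in
addition that $3$ does not divide $N$, and has relative error
$\cO(\eps^{1/2}|\log\eps|^{3/2})$.

\begin{remark}[The coefficient of $\gamma$]
The arXiv version of~\cite{BD} prints the coefficient of $\gamma$
in~\eqref{eq:height} as $(M^2-6M+6)/(2D)$, which tends to $+\frac12$. This is a
slip. It is the entry of their Table~1 for a transition of type~II with $p=2$,
whereas the saddle with three interfaces belongs to type~III, whose entry equals
$-\frac12$. As a check, take $N=8$ and $z=(3,3,3,-1,-2,-2,-2,-2)/\sqrt7$. Then
$Q(z)=(16+1+25)/28=\frac32$, while $Q(x^I)=2$ for an arc $I$ of
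length~$4$.~$\lozenge$
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

The factor $4\sin^2(\pi/N)$ is the gap of the random walk performed by a single
cluster on the ring. All other wells enter the proof only through the bound on
their depth in Proposition~\ref{prop:landscape}(iii). Stationary points above the
barrier may even be degenerate, which is why multiples of $3$ need no separate
treatment. As in~\cite{BD}, the error in~\eqref{eq:gap} is not claimed to be
uniform in $N$.

\appendix

\section{Proofs: Potential landscape}
\label{app:landscape}

\subsection{Zero coupling}

\begin{proof}[Proof of Lemma~\ref{lem:points}]
The coordinates of a stationary point $x$ solve a common equation
$\xi^3-\xi=\lambda$. Either $x=0$ and $\lambda=0$, or $x$ takes at least two
values. In both cases the three roots $\alpha_-\le t\le\alpha_+$ are real.
Vieta's formulas give $\alpha_++\alpha_-=-t$ and $\alpha_+\alpha_-=t^2-1$, whence
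\[
 (\alpha_+-\alpha_-)^2=4-3t^2,\qquad(t-\alpha_+)(t-\alpha_-)=3t^2-1\le0 .
\]
Let $n$ be the number of coordinates equal to $t$. Summing
$(x_k-\alpha_+)(x_k-\alpha_-)$ over $k$ yields $|x|^2+N(t^2-1)=n(3t^2-1)$. Since
$\sum_kx_k^4=|x|^2$ by~\eqref{eq:confining}, we obtain
\begin{equation}\label{eq:identity}
 4V_0(x)=N-|x|^2=3t^2\,\frac N3+(1-3t^2)\,n .
\end{equation}
The right-hand side is a convex combination of $N/3>2$ and $n$. If
$V_0(x)\le H_0<\frac12$, it follows that $n\le1$ and $3t^2<1$. In particular the
roots are distinct, and $\pm\alpha_\pm>1/\sqrt3$.

If $n=0$, then $U''(x_k)>0$ for all $k$, so $x$ is a nondegenerate local minimum.
If $n=1$, let $n_\pm$ count the coordinates equal to $\alpha_\pm$. The constraint
$x\in S$ reads
\[
 (N-3)\,t=(n_+-n_-)(\alpha_+-\alpha_-).
\]
As $n_+-n_-$ is odd, we get $(N-3)^2t^2\ge4-3t^2$, that is, $t^2\ge1/D$. Thus
$4V_0(x)=1+(N-3)t^2\ge4H_0$, with equality exactly when $n_+-n_-=\pm1$. In that
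case, up to a global sign, $t=c$, $\alpha_+=a$, $\alpha_-=b$ and $n_+=M-1$, so
$x\in Z$. Conversely, \eqref{eq:identity} gives $V_0=H_0$ on $Z$.

Now let $z=z^{I,i}$, where by symmetry $i\in I$. The Hessian acts as
multiplication by $(U''(z_k))_k$ followed by projection onto $S$. Vectors of $S$
supported in $I\setminus\{i\}$ have eigenvalue $U''(a)=u_a$, and those supported
outside $I$ have eigenvalue $U''(b)=u_b$. Their orthogonal complement in $S$ is
the plane $\Pi$ of vectors constant on each of these two sets. The vector
$z\in\Pi$ has eigenvalue $2$, because $U''(z_k)z_k=2z_k+3abc$. The trace on $\Pi$
is the trace of the multiplication operator on $\Pi\oplus\R(1,\dots,1)$ minus the
contribution of the constant direction, namely
\[
 U''(a)+U''(b)+U''(c)-\frac1N\sum_kU''(z_k)=4-\frac{3|z|^2}N
 =1+\frac{12H_0}N=2-\frac{u_b}2 .
\]
The last eigenvalue is therefore $-u_b/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:connect}]
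Assume again $i\in I$. Describe a point of $\Pi$ by its values $(u,t,v)$ on
$I\setminus\{i\}$, at $i$, and outside $I$. Under the gradient flow, all
coordinates solve the same nonautonomous scalar equation, so equalities and
strict inequalities between them are preserved. Since $\Pi$ contains the unstable
direction of $z$, the unstable manifold lies in $\Pi\cap\{u>t>v\}$.

On $S$ we have $V_0(x)=\sum_kG(x_k)$ with $G(\xi)=U(\xi)-abc\,\xi$. The minimum of
$G$ on $[c,\infty)$ is at $a$, and its minimum on $(-\infty,c]$ is at $b$. Hence
$V_0\ge V_0(z)$ whenever $u>t=c>v$, and $t-c$ cannot vanish on either branch. It
has opposite signs on the two branches: the unstable eigenvector has a nonzero
$t$-component, because $u_a,u_b>0$.

Each branch converges to a stationary point below $H_0$. By
Lemma~\ref{lem:points}, this point takes one positive and one negative value,
both of modulus greater than $1/\sqrt3>|c|$. Thus $u>0>v$ in the limit, while $t$
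becomes positive on the branch $t>c$ and negative on the other. The limits are
$x^I$ and $x^{I\setminus\{i\}}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:descent}]
Replacing $x$ by $-x$ if necessary, choose $I$ with $|I|=M$ and $x_k\le0$ outside
$I$. Call $k$ a donor if $x_k>x^I_k$ and a receiver if $x_k<x^I_k$. The total
excess of the donors equals the total deficit of the receivers. Raise the
receivers to their targets $x^I_k$ \emph{one at a time}, and keep the sum equal to
zero by lowering the donors towards theirs.

A donor moves within $[-1,0]$ or $[1,\infty)$, where $U$ is increasing, so it only
loses energy. A receiver has its initial energy before its turn and zero energy
afterwards. During its turn it stays in $[x_k,1]$, where
$U\le\max\{U(x_k),\frac14\}$. So $V_0$ never exceeds $V_0(x)+\frac14$.
\end{proof}

\subsection{Weak coupling}

\begin{proof}[Proof of Proposition~\ref{prop:landscape}]
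All stationary points lie in a fixed ball, and $V_\gamma(z^\star)\to H_0$ as
$\gamma\to0$. By compactness and the implicit function theorem, for small $\gamma$
every stationary point with $V_\gamma\le V_\gamma(z^\star)$ continues one of the
finitely many points $q$ of Lemma~\ref{lem:points}. The connections of
Lemma~\ref{lem:connect} persist. Indeed, local unstable manifolds depend
continuously on $\gamma$, and each branch enters in finite time a neighbourhood of
its limit that remains attracted to the continued minimum. Finally, stationarity
gives $\frac{\mathrm d}{\mathrm d\gamma}V_\gamma(q(\gamma))=Q(q(\gamma))$, so
\begin{equation}\label{eq:firstorder}
 V_\gamma(q(\gamma))=V_0(q)+\gamma Q(q)+\cO(\gamma^2).
\end{equation}

If $|I|=M$, then $Q(x^I)=p(I)\ge2$, with equality only for arcs. For $z=z^{I,i}$,
put $p=\max\{p(I),p(I\triangle\{i\})\}$, an even number, and
$\beta=\frac14(a-b)^2=1-\frac3{4D}\in(\frac34,1)$. Note that
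\[
 (a-b)^2+(a-c)^2+(b-c)^2=6,
\]
the first term being the largest. If the two neighbours of $i$ carry different
values, then $z$ has $p+1$ interfaces and $Q(z)=\frac32+(p-2)\beta$. Otherwise $z$
has $p\ge4$ interfaces. The two at $i$ then contribute less than $\frac32$ in
total, and the others contribute $\beta$ each. In all cases,
\begin{equation}\label{eq:Q}
 (p-2)\beta<Q(z)\le\tfrac32+(p-2)\beta .
\end{equation}
Thus $Q(z)>2\beta>\frac32$ if $p\ge4$, while $Q(z)=\frac32$ if $p=2$. The case
$p=2$ occurs exactly when $z$ has three interfaces, or equivalently when $I$ and
$I\triangle\{i\}$ are both arcs. Together with~\eqref{eq:firstorder} and
Lemma~\ref{lem:connect}, this proves (i) and~(ii).

For (iii), suppose first that $x=x^I(\gamma)$ with $|I|=M$. We may assume
$p(I)\ge4$. Choose a maximal arc of $I$. Delete an endpoint of another maximal
arc, and then add the site following the chosen arc. Neither step increases the
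number of interfaces, and the chosen arc grows. Repeating this, we reach a single
arc of length $M$. Follow the unstable manifolds of the corresponding saddles.
By~\eqref{eq:firstorder} and~\eqref{eq:Q}, along this path
\begin{align*}
 V_\gamma-V_\gamma(x)
 &\le H_0+\gamma\bigl[\tfrac32+(p(I)-2)\beta-p(I)\bigr]+\cO(\gamma^2)\\
 &=H-\gamma(p(I)-2)(1-\beta)+\cO(\gamma^2)<H .
\end{align*}

Let $x$ be any other stationary point. Follow the path of Lemma~\ref{lem:descent}
to some $x^I$, and then the segment to $x^I(\gamma)$. This path stays in a fixed
bounded set, so on it $V_\gamma-V_\gamma(x)\le\frac14+\cO(\gamma)<H$, because
$H_0>\frac14$. By the first paragraph, $V_\gamma(x)$ is bounded below by a positive
constant, and hence exceeds $V_\gamma(x^I(\gamma))=\cO(\gamma)$. We can therefore
finish with the path constructed above.
\end{proof}

\section{Proofs: Spectral gap}
\label{app:gap}

Fix $\gamma\in(0,\gamma_0)$. Write $V=V_\gamma-V_\gamma(x^\star)$,
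$\nu=|\lambda_-(z^\star)|$, and
\[
 m=\frac{(2\pi\eps)^{d/2}}{\sqrt{\det\nabla^2V(x^\star)}},\qquad
 \kappa=\frac\nu{2\pi\eps}\,
 \frac{(2\pi\eps)^{d/2}}{\sqrt{|\det\nabla^2V(z^\star)|}}\,\e^{-H/\eps}.
\]
Then~\eqref{eq:gap} says that $\lambda_2=(\eps g\kappa/m)[1+\cO(\eps)]$. The
constants $C,\delta>0$ below depend neither on $\eps$ nor on the function $f$. We
use Laplace's method in its usual form: for smooth data, with a positive
amplitude and a unique, interior, nondegenerate minimum of the phase, the
Gaussian approximation has relative error $\cO(\eps)$, uniformly over compact
sets of parameters.

\subsection{Boxes around the saddles}

Let $K=\{V\le H\}$. By Proposition~\ref{prop:landscape}(ii), every point of
$K\setminus Z^\star$ flows to a nondegenerate local minimum. The basins of these
minima are open and disjoint, so each connected subset of $K\setminus Z^\star$
lies in a single basin.

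Around $z\in Z^\star$, take orthonormal coordinates $(s,w)\in\R\times\R^{d-1}$
centred at $z$, with $s$ along the unstable eigenvector. Choose $\rho$ so small
that the sets $\{|s|,|w|\le\rho\}$ for different saddles are disjoint and contain
no other stationary point, and that on them $\partial_s^2V<0$ and
$\nabla^2(V+\nu s^2)>0$. In particular, $V$ is strictly convex in $w$, and
$V(s,0)<H<V(0,w)$ for $s,w\ne0$. Next choose $r\in(0,\rho]$ such that $V>H$ on
$\{|s|\le r,\ |w|=\rho\}$, and define the box
\[
 T=\{|s|\le r,\ |w|\le\rho\}.
\]
The set $K\cap\partial T$ consists of two convex sets $\Gamma_\pm$, lying in the
relative interiors of the faces $s=\pm r$. The two unstable branches cannot meet
$T\cap\{s=0\}$, so one leaves $T$ through $\Gamma_+$ and the other through
$\Gamma_-$. Hence $\Gamma_\pm$ lies in the basin of $v_\pm$, where $\{v_-,v_+\}$
is the edge of $\cG$ associated with $z$.

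Finally, fix a small closed ball $B_v\subset\{V<H\}$ around each vertex $v$ of
$\cG$, disjoint from the boxes. It lies in the basin of $v$. Laplace's method
gives
\begin{equation}\label{eq:mass}
 \mu(B_{x^\star_j})=m[1+\cO(\eps)].
\end{equation}

\subsection{Upper bound}

Let $F$ be the function giving equality in~\eqref{eq:cycle}, extended by $0$ to
the other local minima. Outside the boxes, set $\tilde f=F(v)$ on the basin of
each local minimum $v\in K$. In a box $T$, set
\[
 \tilde f=F(v_-)+\bigl(F(v_+)-F(v_-)\bigr)\varphi(s),\qquad
 \varphi(s)=\frac{\int_{-r}^s\e^{-\nu t^2/(2\eps)}\dd t}
 {\int_{-r}^r\e^{-\nu t^2/(2\eps)}\dd t}.
\]
Laplace's method with phase $V+\nu s^2$ shows that
$\int_T\varphi'(s)^2\dd\mu=\kappa[1+\cO(\eps)]$.

The two definitions match on $\partial T$ near $\Gamma_\pm$, so $\tilde f$ is
defined and locally Lipschitz on a neighbourhood of $K$. Let $f$ be its product
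with a fixed smooth cutoff, compactly supported in this neighbourhood and equal
to $1$ near $K$. The cutoff only acts where $V\ge H+\delta$, and
$|\nabla f|\le C\eps^{-1/2}$. Consequently
\[
 \cE(f)\le\kappa\,\cD(F)(1+C\eps),\qquad
 \Var(f)\ge\min_t\sum_j(F_j-t)^2\mu(B_{x^\star_j})\ge m(1-C\eps)\sum_jF_j^2 .
\]
By~\eqref{eq:rayleigh} and the choice of $F$, we get
$\lambda_2\le(\eps g\kappa/m)(1+C\eps)$.

\subsection{Lower bound}

Let $f$ be smooth, nonconstant, and constant outside a compact set. Let $F(v)$ now
be its Lebesgue average over $B_v$. After scaling $f$ and adding a constant, we
may assume $\cE(f)=\kappa$ and $\sum_jF_j=0$. It suffices to show that
\begin{equation}\label{eq:goal}
 \int f^2\dd\mu\le\frac mg(1+C\eps).
\end{equation}

Let $A$ be a fixed closed ball, or a fixed closed flat disc of codimension one,
with its Lebesgue measure. If $A$ and $B_v$ lie in the same connected component of
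$\{V<\ell\}$, then
\begin{equation}\label{eq:poincare}
 \int_A\bigl(f-F(v)\bigr)^2\le C\kappa\,\e^{(\ell-\delta)/\eps}.
\end{equation}
Indeed, $A\cup B_v$ lies in a smooth, bounded, connected open set $\Omega$ on which
$V\le\ell-\delta$. The unweighted Poincar\'e inequality on $\Omega$, combined with
the trace inequality if $A$ is a disc, bounds the left-hand side by
$C\int_\Omega|\nabla f|^2\dd x\le C\e^{(\ell-\delta)/\eps}\cE(f)$.

\medskip\noindent
\emph{Step 1: the saddles.} In a box $T$, choose $\rho'\in(0,\rho)$ such that
$V(\pm r,w)<H$ for $|w|\le\rho'$. For these $w$, set
\[
 k(w)=\Bigl(\int_{-r}^r\e^{V(s,w)/\eps}\dd s\Bigr)^{-1}.
\]
The strictly concave function $V(\cdot,w)$ has an interior maximum
$\Phi(w)\ge V(0,w)\ge H$, at a point $s(w)$ depending smoothly on $w$. Since the
mixed second derivatives vanish at $z$, we have $s(w)=\cO(|w|^2)$. So $\Phi$ has
its unique minimum $H$ at $w=0$, with Hessian $\nabla^2_wV(z)$. Laplace's method,
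first in $s$ and then in $w$, gives
\[
 k(w)=\sqrt{\frac{|\partial_s^2V(s(w),w)|}{2\pi\eps}}\,
 \e^{-\Phi(w)/\eps}[1+\cO(\eps)],\qquad
 \int_{|w|\le\rho'}k\dd w=\kappa[1+\cO(\eps)].
\]
Let $\|\cdot\|$ be the norm of $L^2(k\dd w)$ on $\{|w|\le\rho'\}$. The
Cauchy--Schwarz inequality in $s$ yields
\[
 \|f(r,\cdot)-f(-r,\cdot)\|^2\le\int_T|\nabla f|^2\dd\mu .
\]
The discs $\{s=\pm r,\ |w|\le\rho'\}$ flow to $v_\pm$ within $\{V<H\}$.
So~\eqref{eq:poincare} with $\ell=H$ and the bound $k\le C\eps^{-1/2}\e^{-H/\eps}$
give $\|f(\pm r,\cdot)-F(v_\pm)\|^2\le C\eps^2\kappa$. By the triangle inequality,
\[
 |F(v_+)-F(v_-)|\le\Bigl(\frac1\kappa\int_T|\nabla f|^2\dd\mu\Bigr)^{1/2}+C\eps .
\]
Square, sum over the disjoint boxes, and apply~\eqref{eq:cycle}. The result is
\begin{equation}\label{eq:step1}
 g\sum_jF_j^2\le\cD(F)\le1+C\eps .
\end{equation}

\medskip\noindent
\emph{Step 2: near the stationary points.} Around each stationary point $x$, take
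a closed ball $B$ lying in the same component of $\{V<\min_BV+H\}$ as some
$B_{x^\star_j}$. By Proposition~\ref{prop:landscape}(iii), any small enough ball
will do. We take $B=B_{x^\star_j}$ if $x=x^\star_j$, and arrange that $\min_BV>0$
otherwise. Then~\eqref{eq:poincare} gives
\[
 \int_B(f-F_j)^2\dd\mu\le C\kappa\,\e^{(H-\delta)/\eps}\le C\eps^2m .
\]
The $F_j$ are bounded by~\eqref{eq:step1}. Hence
$\int_Bf^2\dd\mu\le m(F_j^2+C\eps)$ for $B=B_{x^\star_j}$, by~\eqref{eq:mass}. For
the other balls $\mu(B)$ is exponentially small, and $\int_Bf^2\dd\mu\le C\eps m$.
The set of stationary points is compact, so it is covered by the interiors of
finitely many of these balls. Their union $\mathcal U$ satisfies
\begin{equation}\label{eq:step2}
 \int_{\mathcal U}f^2\dd\mu\le m\Bigl(\sum_jF_j^2+C\eps\Bigr)\le\frac mg(1+C\eps).
\end{equation}

\medskip\noindent
\emph{Step 3: away from the stationary points.} Integration by parts gives
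\[
 \int f^2|\nabla V|^2\dd\mu=\eps\int\operatorname{div}(f^2\nabla V)\dd\mu
 \le\eps\int f^2\bigl(\Delta V+|\nabla V|^2\bigr)\dd\mu+\eps\kappa .
\]
By~\eqref{eq:confining}, we have $\Delta V\le C(1+|\nabla V|^2)$, and $|\nabla V|$ is
bounded away from zero outside $\mathcal U$. Absorbing the gradient terms in the
left-hand side, we find for small $\eps$
\[
 \int_{S\setminus\mathcal U}f^2\dd\mu\le C\eps\Bigl(\int f^2\dd\mu+\kappa\Bigr).
\]
Since $\kappa\le m$ for small $\eps$, adding this to~\eqref{eq:step2}
proves~\eqref{eq:goal}, and hence~\eqref{eq:gap}.

\subsection{Exponent and prefactor}

Formula~\eqref{eq:height} is Proposition~\ref{prop:landscape}(i). At $\gamma=0$, the
Hessian at $x^\star$ is twice the identity. By~\eqref{eq:eigenvalues}, the
left-hand side of~\eqref{eq:prefactor} then equals
\[
 \frac{u_b}2\sqrt{\frac{2^{2M-1}}{u_a^{M-2}u_b^M}}
 =\sqrt2\Bigl(\frac2{\sqrt{u_au_b}}\Bigr)^{M-2}
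 =\sqrt2\Biggl[\frac D{(M-\frac32)\sqrt{M(M-3)}}\Biggr]^{M-2},
\]
and it depends smoothly on $\gamma$. The bracket is $1+\cO(M^{-2})$, because
$(M-\frac32)^2=D-\frac34$ and $M(M-3)=D-3$. This completes the proof of
Theorem~\ref{thm:gap}.\qed

\begin{remark}[Uniformity of the expansions in $\gamma$]
Although this is not needed at fixed $N$, the remainders $\cO(\gamma^2)$
in~\eqref{eq:height} and $\cO(\gamma)$ in~\eqref{eq:prefactor} are uniform in $N$. All
bounds in this remark are independent of $N$.

Let $z=z^{I,i}$ have three interfaces, let $x=x^I$, and let $q\in\{x,z\}$. Then
$\|q\|_\infty$, $\|\nabla Q(q)\|_1$ and $\|z-x\|_1=2(1-c)$ are bounded. With
$u_k=U''(q_k)$, the inverse of $\nabla^2V_0(q)$ is
\[
 \eta\mapsto\Bigl(\frac{\eta_k-\theta}{u_k}\Bigr)_k,\qquad
 \theta=\frac{\sum_k\eta_k/u_k}{\sum_k1/u_k}.
\]
It is bounded on $\ell^1$, since $|u_k|\ge\frac47$ and $\sum_k1/u_k$ equals $M$ or
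$2D^2/[M(M-3)(2M-3)]\ge M-\frac32$. Pointwise products, the projection onto $S$ and
$\nabla^2Q$ are also bounded on $\ell^1$. The contraction principle therefore gives
$\|q(\gamma)-q\|_1=\cO(\gamma)$ for $\gamma$ below an absolute constant. This
makes~\eqref{eq:firstorder} uniform for these two points.

It also shows that the Hessians $A_x,A_z$ of $V_\gamma$ at $x(\gamma),z(\gamma)$ move
by $\cO(\gamma)$ in operator norm. Their difference is the compression to $S$ of
$\operatorname{diag}(3z_k(\gamma)^2-3x_k(\gamma)^2)$, so it is bounded, and moves by
$\cO(\gamma)$, in trace norm. Recall from~\cite[Theorem~3.4]{Simon} that
\[
 |\det(1+X)-\det(1+Y)|\le\|X-Y\|_{\rm tr}\,\e^{1+\|X\|_{\rm tr}+\|Y\|_{\rm tr}}.
\]
Hence $\lambda_-$ and $\det A_z/\det A_x=\det(1+A_x^{-1}(A_z-A_x))$ move by
$\cO(\gamma)$. At $\gamma=0$ both are bounded and bounded away from zero, so the
remainder in~\eqref{eq:prefactor} is uniform too.~$\lozenge$
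\end{remark}

\end{document}
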